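\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{corr}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Theorem}

\newcommand{\Aone}{{\mathbb{A}^1}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\sSH}{\mathrm{SH}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tunit}{\mathbf{1}}
\newcommand{\ret}{{\textup{r\'et}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\id}{\mathrm{id}}

\title{Signs and Real Étale Stable Homotopy Theory}
\author{Claude}
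\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann proved that, over a finite-dimensional Noetherian scheme $S$, inverting
the class $\rho$ of $-1$ turns the motivic stable homotopy category into the
category of sheaves of spectra on the real spectrum of $S$. We give a short proof
of this theorem. Its main step is an intermediate value theorem for $\rho$-local
spectra, which shows that a maximal separable algebraic extension over which a
given class survives must be real closed. The proof does not need Milnor--Witt
$K$-theory, the homotopy $t$-structure, Jacobson's theorem or the six functors
formalism.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Over any scheme $S$, the unit $-1$ defines a map $\rho: \tunit \to \Gm$ in the
motivic stable homotopy category $\SH(S)$. On real points this map is the
homotopy equivalence $\{\pm 1\} \to \RR^\times$. Inverting $\rho$ thus amounts to
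declaring that a unit is determined up to homotopy by its sign.

Signs are also what the real spectrum $RS$ records. This is the space of points
of $S$ equipped with an ordering of the residue field. Write $\sSH(Shv(RS))$ for
the local stable homotopy category of presheaves of spectra on it. The purpose of
this article is to give a simple proof of the following theorem of Bachmann
\cite[Theorem 35]{Bac18}.

\begin{thm*}[see Theorem \ref{thm:main}]
For every finite-dimensional Noetherian scheme $S$ there is a canonical equivalence
\[ \SH(S)[\rho^{-1}] \simeq \sSH(Shv(RS)). \]
\end{thm*}

We prove the theorem in its detailed form, which includes the $S^1$-stable and
real étale local categories, and the analogue for the $\Aone$-derived category.

\paragraph{Overview of the proof.}
The category $\cC(S) = \SH(S)[\rho^{-1}]$ consists of presheaves of spectra on
smooth $S$-schemes. There are two substantial things to prove: these presheaves
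satisfy real étale descent, and they are determined by their values on étale
$S$-schemes.

For descent, we show that a non-zero object stays non-zero over some real closed
field. Over a field $K$, every $a \in K^\times$ defines a map $\tunit \to \Gm$.
Dividing by $\rho$ gives an idempotent endomorphism $\nu(a)$ of $\tunit$, to be
read as ``$a$ is negative''. If $f$ is a separable irreducible polynomial of
degree $>1$, then homotopy purity shows that
\[ \nu(f(a)) - \nu(f(b)) \quad \text{factors through} \quad \Spec(K[t]/f). \]
This is the intermediate value theorem: a change of sign passes through a root.
Now take a non-zero map, and enlarge $K$ by Zorn's lemma until every proper finite
separable extension kills it. Modulo the annihilator of the map, no such $f$
changes sign, and it follows that $K$ is real closed. Descent is a formal
consequence, since real closed fields are the points of the real étale topology.

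For the second claim, the localisation theorem reduces us to showing that an
object $E$ over a field $k$ vanishes if $E(k) = 0$. The vanishing of $E(k)$ passes
to finite extensions by descent, and to $k(t)$ by purity. So $E$ vanishes on all
function fields, and then on all smooth varieties by purity again.

Besides the formal properties of sheaves and of $\SH$, we quote only the purity
and localisation theorems of Morel--Voevodsky, and three facts about real étale
cohomology from Scheiderer's book (Theorem \ref{thm:scheiderer}). All of these
underlie the original proof as well. No result of \cite{Bac18}, and no consequence
of one, is assumed.

\paragraph{Relation to earlier work.}
In \cite{Bac18}, descent is deduced from Morel's homotopy $t$-structure, his
computation of $\underline{\pi}_0(\tunit)_*$ as Milnor--Witt $K$-theory, the
comparison of the latter with powers of the fundamental ideal, Jacobson's theorem
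on the colimit of these powers, and a calculus of transfers. Section
\ref{sec:ivt} and Proposition \ref{prop:descent} replace all of this. The second
claim is deduced there from the six functors formalism and from proper base change
on both sides (shortcuts are indicated when $S$ is a field). Proposition
\ref{prop:field} and Corollary \ref{corr:conservative} replace that argument. We
keep Bachmann's comparison functor and his reason for its full faithfulness (Lemma
\ref{lemm:small-big}), as well as his observation \eqref{eq:S1}.

The theorem was extended to arbitrary bases in \cite[Theorem 4.2]{Bac21}, by
reduction to the case above. Asok, Bachmann, Elmanto and Hopkins \cite{ABEH25}
prove an unstable refinement, which we do not recover. They obtain descent by
modifying Morel's transfer into a section of a real étale cover, and the second
claim from the semi-algebraic geometry of families of intervals. Our Lemma
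\ref{lemm:signs}(2) uses the same instance of purity as that transfer, but we do
not have to compute a transfer or split a cover, and the second claim needs no
semi-algebraic geometry beyond Theorem \ref{thm:scheiderer}(1). In Proposition
\ref{prop:rho}, the decomposition of the units by sign comes from
\cite[Proposition 29]{Bac18}, and the idea of an explicit contracting homotopy
from \cite{ABEH25}.

Three further ideas are borrowed. Reading off orderings from prime ideals is
classical for Witt rings, and the passage to a maximal extension imitates a
standard proof of Pfister's local-global principle; see \cite[Chapter
VIII]{Lam05} for both. Reduction to residue fields by localisation is also
standard (compare \cite[Proposition B.3]{BH21}), and was applied to étale rigidity
by Ayoub \cite{Ayo14}.

\paragraph{Overview of the article.}
Sections \ref{sec:ret} and \ref{sec:mot} state the results we quote and draw two
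routine consequences. The new argument is in Section \ref{sec:ivt}. In Section
\ref{sec:descent} we identify $\rho$-locality with real étale descent, and in
Section \ref{sec:main} we finish the proof.

\paragraph{Notation.}
All schemes are Noetherian of finite dimension. We write $Sm(S)$ for the category
of smooth, separated $S$-schemes of finite type, and $Et(S)$ for the full
subcategory of étale ones. We put $G = \Aone \setminus 0$, and reserve $\Gm$ for
the suspension spectrum of $(G,1)$. Our $\rho$ differs from that of \cite{Bac18}
by a sign, which does not affect the localisation.

We work with stable $\infty$-categories, and write $\map(E,F)$ for mapping spectra
and $[E,F]$ for their $\pi_0$. Throughout, $\Lambda$ is either the sphere spectrum
or $\ZZ$, and presheaves take values in $\Lambda$-module spectra unless stated
otherwise. The free presheaf on a presheaf of sets $X$ is $\Lambda[X]$. If
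$\Lambda = \ZZ$, the symbols $\sSH$ and $\SH$ are to be read as $D$ and $D_\Aone$.
Both cases are thus proved at once.

\section{Recollections on Real Étale Cohomology}
\label{sec:ret}

A family of étale maps $U_i \to X$ is a \emph{rét-cover} if the maps $RU_i \to RX$
are jointly surjective. These covers define a topology finer than the Nisnevich
topology, and so sites $X_\ret$ and $Sm(S)_\ret$ with underlying categories
$Et(X)$ and $Sm(S)$.

\begin{thm}[{\cite[Theorems 1.3 and 7.6, Example 16.7.2]{Sch94}}]
\label{thm:scheiderer}
Let $X$ be a scheme and $F$ a sheaf of abelian groups on $X_\ret$.
\begin{enumerate}[(1)]
\item The toposes $Shv(X_\ret)$ and $Shv(RX)$ are naturally equivalent.
\item We have $H^n_\ret(X,F) = 0$ for $n > \dim X$.
\item The projection $p: X \times \Aone \to X$ induces an isomorphism
  $H^*_\ret(X,F) \to H^*_\ret(X \times \Aone, p^*F)$.
\end{enumerate}
\end{thm}

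Call a presheaf on either site \emph{acyclic} if its homotopy sheaves vanish, and
\emph{rét-local} if every map to it from an acyclic presheaf is zero.
Equivalently, a rét-local presheaf is one satisfying hyperdescent. The rét-local
presheaves form the categories $\sSH(X_\ret)$ and $\sSH(Sm(S)_\ret)$, with
localisation functor $L_\ret$. This construction depends only on the topos
\cite{Jar15}, so $\sSH(X_\ret) \simeq \sSH(Shv(RX))$. By (2), every $F \in
\sSH(X_\ret)$ has a strongly convergent descent spectral sequence
\begin{equation} \label{eq:ss}
 H^n_\ret(X, \underline{\pi}_m F) \Rightarrow \pi_{m-n} F(X);
\end{equation}
see for example \cite[Section 2]{CM21}.

A \emph{real closed point} of $X$ is a morphism $x: \Spec K \to X$ with $K$ a real
closed field. For $U \in Et(X)$ let $U(x)$ be the set of lifts of $x$ to $U$. The
\emph{stalk} of a presheaf $F$ on $Et(X)$ is the filtered colimit
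\[ \st_x F = \colim_{(U,\, u \in U(x))} F(U). \]
The functor $\st_x$ preserves colimits and takes $\Lambda[U]$ to $\Lambda[U(x)]$.
It kills acyclic presheaves, because real closed points lift along rét-covers.

For $X \in Sm(S)$, let $r_X$ denote restriction of presheaves along $Et(X) \to
Sm(S)$.

\begin{lemm} \label{lemm:small-big}
\begin{enumerate}[(1)]
\item A presheaf $E$ on $Sm(S)$ is rét-local if and only if every $r_X E$ is.
\item The left adjoint $e: \sSH(S_\ret) \to \sSH(Sm(S)_\ret)$ of $r_S$ is fully
  faithful, and takes values in $\Aone$-invariant presheaves.
\end{enumerate}
\end{lemm}
\begin{proof}
The functor $Et(X) \to Sm(S)$ preserves fibre products, and an object of $Et(X)$
has the same covers in both sites. Hence $r_X$ preserves hyperdescent and commutes
with taking homotopy sheaves. It therefore commutes with $L_\ret$. Since the $r_X$
are jointly conservative, (1) follows.

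It also follows that $r_X: \sSH(Sm(S)_\ret) \to \sSH(X_\ret)$ preserves colimits.
Let $f: X \to S$ be the structure map. The canonical map $f^*F \to r_X eF$ is an
equivalence for $F = L_\ret\Lambda[U]$, both sides being $L_\ret\Lambda[U \times_S
X]$, and so it is an equivalence for all $F$. The case $X = S$ says that $e$ is
fully faithful. In general we find that $(eF)(X) \to (eF)(X \times \Aone)$ is the
map $(f^*F)(X) \to (p^*f^*F)(X \times \Aone)$. As $p^*$ commutes with taking
homotopy sheaves, this is an equivalence by \eqref{eq:ss} and Theorem
\ref{thm:scheiderer}(3).
\end{proof}

\section{Recollections on Motivic Homotopy Theory}
\label{sec:mot}

Let $\SH^{S^1}(S)$ be the category of $\Aone$-invariant presheaves on $Sm(S)$
satisfying Nisnevich descent. We consider three operations on it: inverting the
object $\Gm$ under $\otimes$, which yields $\SH(S)$; inverting the map $\rho$,
written $[\rho^{-1}]$; and inverting the rét-hypercovers, written with a
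superscript. Each has a universal property among presentably symmetric monoidal
$\infty$-categories (see \cite[Section 2]{Rob15} for the first), so they commute
with each other. The last two are Bousfield localisations. Thus $[\rho^{-1}]$
selects the objects $E$ that are \emph{$\rho$-local}, meaning that
$\underline{\mathrm{Hom}}(\rho, E)$ is an equivalence, and $\SH^{S^1}(S)^\ret$
consists of the $\Aone$-invariant rét-local presheaves.

Once $\rho$ is inverted, $\Gm \simeq \tunit$ is already $\otimes$-invertible. Hence
\begin{equation} \label{eq:S1}
 \cC(S) := \SH^{S^1}(S)[\rho^{-1}] \simeq \SH(S)[\rho^{-1}].
\end{equation}
Let $M(X) \in \cC(S)$ be the image of $\Lambda[X]$, so that $E(X) = \map(M(X),E)$
and $M(X \times_S Y) \simeq M(X) \otimes M(Y)$. The point $1$ splits $M(G)$ as
$\tunit \oplus \Gm$. Invertibility of $\rho$ therefore says exactly that the
points $1$ and $-1$ induce an equivalence
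\begin{equation} \label{eq:pm}
 \tunit \oplus \tunit \xrightarrow{\ \simeq\ } M(G).
\end{equation}

For $f: T \to S$ there is a symmetric monoidal pullback $f^*: \SH(S) \to \SH(T)$,
also written $E \mapsto E_T$. It has a right adjoint $f_*$ and, for $T \in Sm(S)$,
a left adjoint $f_\#$ satisfying smooth base change and the projection formula. An
object $E \in \SH(S)$ is $\rho$-local if and only if $E \otimes \rho^\vee$ is an
equivalence, where $\rho^\vee$ is the dual map. This condition is preserved by
colimits and by $f^*$, and by $f_*$ and $f_\#$ because they commute with tensoring
by dualisable objects from $S$. So these functors restrict to the subcategories
$\cC \subset \SH$, and the $M(X)$ are compact generators of $\cC(S)$. For $T \in
Sm(S)$ we have $f_\# f^* E \simeq M(T) \otimes E$, naturally in $E \in \cC(S)$.

For an arbitrary $S$-scheme $T$ put $E(T) = \map(\tunit, E_T)$. For $T \in Sm(S)$
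this agrees with the previous notation. We often write a ring in place of its
spectrum. The following standard properties of $\SH$ now pass directly to $\cC$.

\begin{description}
\item[Continuity] If $T$ is a cofiltered limit of $S$-schemes $T_\alpha$ with
  affine transition maps, then $E(T) \simeq \colim_\alpha E(T_\alpha)$. See
  \cite[Section 4.3]{CD19} or \cite[Appendix C]{Hoy14}.
\item[Localisation] If $i$ is a closed immersion into $S$ with open complement
  $j$, then $i_*$ is fully faithful and $j_\# j^* E \to E \to i_* i^* E$ is a
  cofibre sequence. See \cite[Section 3, Theorem 2.21]{MV99} and \cite[Section
  4.5]{Ayo07}.
\item[Purity] If $Z \to X$ is a closed immersion in $Sm(S)$ with trivial normal
  bundle of rank $c$, then there is a cofibre sequence
  \[ M(X \setminus Z) \to M(X) \to M(Z)[c]. \]
  This is \cite[Section 3, Theorem 2.23]{MV99}, in which we have substituted
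  $\tunit$ for $\Gm$.
\end{description}

The next lemma provides both of our reductions to fields.

\begin{lemm} \label{lemm:point}
If $E \in \cC(S)$ is non-zero, then there is a point $s \in S$ such that $E_{k(s)}
\ne 0$ and $E(\mathcal{O}_{S,s}) \simeq E(k(s))$.
\end{lemm}
\begin{proof}
First note that an object whose pullbacks to all local rings of the base vanish is
zero. Indeed, for $X \in Sm(S)$ the presheaf $V \mapsto E(X \times_S V)$ on the
open subsets of $S$ has the Mayer--Vietoris property, and by continuity its stalks
are the $E(X \times_S \Spec \mathcal{O}_{S,s})$. On a finite-dimensional
Noetherian scheme, such a presheaf vanishes if its stalks do \cite{BG73}.

We may thus choose $T = \Spec \mathcal{O}_{S,s}$ of minimal dimension with $E_T
\ne 0$. The local rings of $T \setminus s$ are local rings of $S$ of smaller
dimension, so $E_{T \setminus s} = 0$ by the first paragraph. Localisation gives
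$E_T \simeq i_* E_{k(s)}$, where $i$ is the inclusion of the closed point. Both
claims follow.
\end{proof}

\section{The Intermediate Value Theorem and \texorpdfstring{$\rho$}{rho}-local Spectra}
\label{sec:ivt}

We begin with a way of recognising real closed fields. Note that $\sigma$ is not
assumed to come from an ordering.

\begin{lemm} \label{lemm:real-closed}
Let $K$ be a field and $\sigma: K^\times \to \{\pm 1\}$ a homomorphism with
$\sigma(-1) = -1$. Suppose that for every separable irreducible $f \in K[t]$ of
degree $>1$, the function $a \mapsto \sigma(f(a))$ is constant on $K$. Then $K$ is
real closed.
\end{lemm}
\begin{proof}
Non-zero squares lie in $\ker \sigma$. So $-1$ is not a square, and in particular
the characteristic is not $2$. Let $c$ be a non-square. The hypothesis applies to
$t^2 - c$ and $1 - ct^2$, and comparing their values at $0$ and $1$ gives
\[ \sigma(-c) = \sigma(1-c) = \sigma(1) = 1. \]
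Thus $\sigma(c) = -1$, and $\ker \sigma$ is exactly the group of non-zero squares.
The hypothesis for $t^2 + 1$ gives $a^2 + 1 \in \ker \sigma$ for all $a$, so $\ker
\sigma$ is closed under addition. It is therefore the set of positive elements of
an ordering, for which every positive element is a square.

In particular $K$ has characteristic zero. Over an ordered field a polynomial of
odd degree takes both signs, so every irreducible polynomial of odd degree is
linear. Hence every polynomial of odd degree has a root, and $K$ is real closed
\cite[Theorem 1.2.2]{BCR98}.
\end{proof}

\begin{lemm} \label{lemm:signs}
Let $K$ be a field and $A$ the commutative ring $[\tunit,\tunit]_{\cC(K)}$. There
are idempotents $\nu(a) \in A$, for $a \in K^\times$, with the following
properties.
\begin{enumerate}[(1)]
\item We have $\nu(-1) = 1$ and $\nu(ab) = \nu(a) + \nu(b) - 2\nu(a)\nu(b)$.
\item Let $f \in K[t]$ be separable and irreducible of degree $>1$, and put $L =
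  K[t]/f$. For all $a, b \in K$, the map $\nu(f(a)) - \nu(f(b)): \tunit \to
  \tunit$ factors through $M(L)$.
\end{enumerate}
\end{lemm}
\begin{proof}
The groups $A(X) = [M(X),\tunit] = [\tunit,\tunit]_{\cC(X)}$ form a presheaf of
commutative rings on $Sm(K)$. By \eqref{eq:pm} and its tensor square, evaluation
at the points $\pm 1$ and $(\pm 1, \pm 1)$ gives ring isomorphisms
\[ A(G) \cong A^2, \qquad A(G \times G) \cong A^4. \]
Let $\nu \in A(G)$ be the element with $\nu(1) = 0$ and $\nu(-1) = 1$, and let
$\nu(a)$ be its value at $a \in G(K)$. (In characteristic $2$ this forces $A = 0$,
which does no harm.) The identities $\nu^2 = \nu$ in $A(G)$ and $\nu(xy) = \nu(x)
+ \nu(y) - 2\nu(x)\nu(y)$ in $A(G \times G)$ hold at the points just named. Hence
they hold, and (1) follows by evaluation.

For (2), put $U = \Aone \setminus \Spec L$. Purity and $M(\Aone) \simeq \tunit$
give a cofibre sequence
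\[ M(L) \to M(U) \to \tunit, \]
whose second map is induced by the structure morphism of $U$. The points $a, b \in
U(K)$ define two sections of this map, so their difference $\tunit \to M(U)$
factors through $M(L)$. Now compose with $M(U) \xrightarrow{f} M(G)
\xrightarrow{\nu} \tunit$.
\end{proof}

\begin{thm} \label{thm:real-points}
If $E \in \cC(S)$ is non-zero, then $x^*E \ne 0$ for some real closed point $x$ of
$S$. In particular $\cC(k) = 0$ for every field $k$ that admits no ordering.
\end{thm}
\begin{proof}
By Lemma \ref{lemm:point} we may assume that $S$ is the spectrum of a field $k$.
Choose a non-zero map $\phi: M(X)[n] \to E$, with $X \in Sm(k)$ and $n \in \ZZ$.
Consider the subextensions $K$ of a separable closure of $k$ for which $\phi_K \ne
0$. By continuity this set is closed under unions of non-empty chains, so it has a
maximal element $K$. We show that $K$ is real closed.

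Let $A$ and $\nu$ be as in Lemma \ref{lemm:signs}. The ideal $I = \{\alpha \in A :
\alpha \otimes \phi_K = 0\}$ is proper, so it lies in a maximal ideal
$\mathfrak{m}$. Each idempotent $\nu(a)$ is congruent to $0$ or $1$ modulo
$\mathfrak{m}$. Put $\sigma(a) = 1$ in the first case and $\sigma(a) = -1$ in the
second. By Lemma \ref{lemm:signs}(1), $\sigma$ is a homomorphism with $\sigma(-1)
= -1$.

Let $f$ and $L$ be as in Lemma \ref{lemm:signs}(2), and write $q: \Spec L \to
\Spec K$. By maximality $q^*\phi_K = 0$, and so
\[ \id_{M(L)} \otimes \phi_K \simeq q_\# q^* \phi_K = 0. \]
If $\alpha \in A$ factors through $M(L)$, then $\alpha \otimes \phi_K$ factors
through this zero map, so $\alpha \in I$. In particular $\nu(f(a)) - \nu(f(b)) \in
\mathfrak{m}$, that is $\sigma(f(a)) = \sigma(f(b))$, for all $a, b \in K$. Lemma
\ref{lemm:real-closed} now applies.
\end{proof}

\section{Real Étale Descent}
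\label{sec:descent}

\begin{prop} \label{prop:descent}
Every $E \in \cC(S)$ is rét-local.
\end{prop}
\begin{proof}
By Lemma \ref{lemm:small-big}(1) we must show that $r_X E$ is rét-local for each
$X \in Sm(S)$. Let $\epsilon$ be the left adjoint of restriction from $\cC(X)$ to
presheaves on $Et(X)$, so that $\epsilon \Lambda[U] = M(U)$. Since $\map(F, r_X E)
\simeq \map(\epsilon F, E_X)$, it suffices to show that $\epsilon F = 0$ for every
acyclic $F$.

Let $x: \Spec K \to X$ be a real closed point. For $U \in Et(X)$, the scheme $U
\times_X \Spec K$ is a finite disjoint union of copies of $\Spec K$, indexed by
$U(x)$, and of copies of $\Spec K(\sqrt{-1})$. The latter contribute nothing to
$x^*M(U)$, because $\cC(K(\sqrt{-1})) = 0$ by Theorem \ref{thm:real-points}. So
the natural map $\Lambda[U(x)] \otimes \tunit \to x^* M(U)$ is an equivalence. A
$\Lambda$-linear, colimit-preserving functor on presheaves is determined by its
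restriction to $Et(X)$, and hence
\[ \st_x(F) \otimes \tunit \simeq x^* \epsilon F \]
for every presheaf $F$. If $F$ is acyclic then the left hand side vanishes for all
$x$, and $\epsilon F = 0$ by Theorem \ref{thm:real-points}.
\end{proof}

The converse comes from contracting the positive half-line.

\begin{prop} \label{prop:rho}
The map $\rho$ is an equivalence in $\SH^{S^1}(S)^\ret$.
\end{prop}
\begin{proof}
For $X \in Sm(S)$, let $P(X)$ be the set of functions in $\mathcal{O}(X)$ that are
strictly positive at every point of $RX$. Consider the presheaves of sets $G_+ = G
\cap P$ and $G_- = -G_+$. We claim that
\[ G_+ \to P \qquad \text{and} \qquad G_+ \amalg G_- \to G \]
become isomorphisms after rét-sheafification. The first map is injective. It is
locally surjective because the non-vanishing locus of any $g \in P(X)$ is a
rét-cover of $X$. The second map is locally surjective because, for a unit $u$,
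the schemes $X[1/2][\sqrt{u}]$ and $X[1/2][\sqrt{-u}]$ form a rét-cover of $X$. It
is locally injective because $G_+(X)$ and $G_-(X)$ meet only if $RX = \emptyset$,
and then the empty family covers $X$.

The formula
\[ \Aone \times P \to P, \qquad (t,g) \mapsto t^2 g + (1-t)^2 \]
defines a homotopy from the constant map $1$ to the identity of $P$. Consequently
$1: * \to G_+$, and by symmetry $-1: * \to G_-$, induce equivalences in
$\SH^{S^1}(S)^\ret$. So then does $(1,-1): * \amalg * \to G$. As in \eqref{eq:pm},
this says that $\rho$ is an equivalence.
\end{proof}

\begin{corr} \label{corr:equal}
As full subcategories of presheaves on $Sm(S)$, we have
\[ \SH^{S^1}(S)^\ret = \SH^{S^1}(S)^\ret[\rho^{-1}] = \cC(S). \]
\end{corr}
\begin{proof}
The middle category is the intersection of the outer two. The first equality is
Proposition \ref{prop:rho}, and the second is Proposition \ref{prop:descent}.
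\end{proof}

\section{Main Theorems}
\label{sec:main}

\begin{prop} \label{prop:field}
Let $k$ be a field and $E \in \cC(k)$. If the spectrum $E(k)$ is zero, then $E =
0$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:real-points} we may assume that $k$ has characteristic zero.
In the first two steps, $K/k$ is any field extension with $E(K) = 0$.

\emph{Step 1: $E(L) = 0$ for every finite extension $L/K$.} By Proposition
\ref{prop:descent} and Theorem \ref{thm:scheiderer}(1), the restriction of $E_K$
to $Et(K)$ corresponds to an object $F$ of $\sSH(Shv(RK))$, with global sections
$E(K) = 0$. The sections of $F$ over a clopen set are a summand of the global
sections, so they vanish too. The clopen sets form a basis of $RK$, since for $a
\in K^\times$ the subbasic open set $\{a > 0\}$ has complement $\{-a > 0\}$. Hence
all homotopy sheaves of $F$ vanish, and $F = 0$.

\emph{Step 2: $E(K(t)) = 0$.} Let $Z \subset \mathbb{A}^1_K$ be a finite reduced
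closed subscheme. We have $E(\mathbb{A}^1_K) = 0$ by $\Aone$-invariance and $E(Z)
= 0$ by Step 1. Thus $E(\mathbb{A}^1_K \setminus Z) = 0$ by purity, and the claim
follows by continuity.

\emph{Conclusion of proof.} By repeating these steps, we see that $E$ vanishes on
all finitely generated field extensions of $k$. We prove that $E(X) = 0$ for $X
\in Sm(k)$ by induction on $\dim X$. We may assume that $X$ is connected. Let $U
\subset X$ be open and non-empty. By generic smoothness and Noetherian induction,
there are open subsets $U = U_0 \subset \dots \subset U_n = X$ such that each $Z_i
= (U_i \setminus U_{i-1})_{\mathrm{red}}$ is smooth and connected, with trivial
normal bundle in $U_i$. As $\dim Z_i < \dim X$ we have $E(Z_i) = 0$, so purity
shows that $E(X) \to E(U)$ is an equivalence. Passing to the colimit over affine
$U$ gives $E(X) \simeq E(k(X)) = 0$.
\end{proof}

\begin{corr} \label{corr:conservative}
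Let $E \in \cC(S)$. If $E(V) = 0$ for every open subscheme $V \subset S$, then $E
= 0$.
\end{corr}
\begin{proof}
Otherwise choose $s$ as in Lemma \ref{lemm:point}. By continuity $E(k(s)) \simeq
E(\mathcal{O}_{S,s}) = 0$. Then $E_{k(s)} = 0$ by Proposition \ref{prop:field},
contrary to the choice of $s$.
\end{proof}

\begin{thm} \label{thm:main}
Let $S$ be a finite-dimensional Noetherian scheme. Each of the canonical functors
\begin{equation*}
\begin{CD}
\sSH(S_\ret) @>e>> \SH^{S^1}(S)^\ret @>>> \SH^{S^1}(S)^\ret[\rho^{-1}] @<<< \SH^{S^1}(S)[\rho^{-1}] \\
@.                 @VVV                   @VVV                              @VVV \\
{}           @.    \SH(S)^\ret       @>>> \SH(S)^\ret[\rho^{-1}]       @<<< \SH(S)[\rho^{-1}]
\end{CD}
\end{equation*}
is a symmetric monoidal equivalence, compatible with pullback in $S$. The same
holds with $D$ and $D_\Aone$ in place of $\sSH$ and $\SH$. In particular
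\[ \SH(S)[\rho^{-1}] \simeq \sSH(Shv(RS)) \qquad \text{and} \qquad
   D_\Aone(S)[\rho^{-1}] \simeq D(Shv(RS)). \]
Moreover, as $S$ varies, these categories satisfy continuity and the six functors
formalism.
\end{thm}
\begin{proof}
The two unlabelled functors in the top row are equivalences by Corollary
\ref{corr:equal}. By Lemma \ref{lemm:small-big}(2), the functor $e$ lands in
$\SH^{S^1}(S)^\ret = \cC(S)$ and is fully faithful. Its right adjoint $r_S$ is
conservative on $\cC(S)$ by Corollary \ref{corr:conservative}, so $e$ is an
equivalence. Each vertical functor inverts $\Gm$ in a category where $\Gm \simeq
\tunit$, and so is an equivalence. Hence so are the functors in the bottom row.

The inclusion $Et(S) \to Sm(S)$ preserves finite products and commutes with base
change, so $e$ is symmetric monoidal and compatible with pullback. For the other
functors this holds by construction. The displayed equivalences now follow from
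Theorem \ref{thm:scheiderer}(1).

It is enough to prove the last sentence for $\cC$, whose continuity was noted in
Section \ref{sec:mot}. That section also shows that $\cC$ is a compactly generated
pre-motivic category with the homotopy, stability and localisation properties. Any
such category satisfies the six functors formalism, by the theorem of Ayoub and
Cisinski--Déglise \cite[Theorem 2.4.50]{CD19}. This theorem played no part in
proving the equivalences.
\end{proof}

\paragraph{Remark.}
Proposition \ref{prop:field} says that $\SH(k)[\rho^{-1}]$ is generated by its
unit. This is a known consequence of Bachmann's theorem; see for example
\cite[Section 4]{SS26}. Here the implication runs in the other direction.

\paragraph{Remark.}
For $S = \Spec \RR$ the equivalence is induced by real realisation. Indeed,
realisation inverts $\rho$, and its composite with $e$ is an endofunctor of
spectra that preserves colimits and the sphere. Such a functor is equivalent to
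the identity.

\end{document}
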